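\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\jk}{\langle k\rangle}
\newcommand{\db}{\bar\partial}

\begin{document}
\title{Soliton resolution for the Novikov equation on the whole line\\ without genericity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long-time behavior of solutions of the Novikov equation
\[
u_t-u_{txx}+4u^2u_x=3uu_xu_{xx}+u^2u_{xxx}
\]
for all initial data with $u_0-1$ in the Schwartz space and $u_0-u_0''>0$. The discrete spectrum is shown to be always real, finite and simple, and there are no spectral singularities. The solution differs from a finite sum of solitary waves by $O(t^{-1/3})$, uniformly on the whole line, and this rate is optimal. Outside the cone $5/8\le x/t\le4$ the difference decays faster than any power of $t$. Inside the cone we find the radiation with the optimal error $O(t^{-1})$, and at both edges we obtain Painlev\'e II asymptotics. The proof rests on a priori bounds for the logarithm of the solution of a scalar Riemann--Hilbert problem.
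\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the behavior as $t\to\infty$ of the Novikov equation on a positive background,
\begin{gather}
u_t-u_{txx}+4u^2u_x=3uu_xu_{xx}+u^2u_{xxx},\qquad u(x,0)=u_0(x),\label{nov}\\
u_0-1\in\mathcal S(\R),\qquad u_0-u_0''>0.\label{data}
\end{gather}
Any background $\kappa>0$ is reduced to $1$ by passing to $\kappa^{-1}u(x,\kappa^{-2}t)$. In terms of the momentum $m=u-u_{xx}$ the equation reads
\begin{equation}\label{cons}
m_t+u^2m_x+3uu_xm=0,\qquad\text{or}\qquad (m^{2/3})_t+(u^2m^{2/3})_x=0 .
\end{equation}

The equation was found by Novikov \cite{Nov}, and its matrix Lax pair by Hone and Wang \cite{HW}. Multipeakons were computed in \cite{HLS} and smooth multisolitons in \cite{Mat}. Orbital stability of the smooth solitary wave is due to Ehrman, Johnson and Lafortune \cite{EJL} and Deng and Lafortune \cite{DL}. Boutet de Monvel, Shepelsky and Zielinski \cite{BSZ} represented the solution through a $3\times3$ Riemann--Hilbert (RH) problem, related to the one for the Degasperis--Procesi equation \cite{BS}.

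The closest earlier work is that of Yang and Fan \cite{YF}. They applied the $\db$ version \cite{MM,DM,BJM} of the Deift--Zhou method \cite{DZ} along all rays except two critical ones. Wang, Zhou and Fan \cite{WZF} then treated the transition zone at the left critical ray and left the one at the right ray open. Both papers assume generic scattering data, and both establish the bound $|r|<1$ for the reflection coefficient under a smallness condition.

We assume only \eqref{data}. Let $S$ be the sum of the solitary waves given by the discrete spectrum, and let $\xi=x/t-1$. The table summarizes our results, which are stated in full in Theorem \ref{main} of Section \ref{s6}. The numbers $\rho,\delta_1,\sigma$ in it are small and positive.
\begin{center}
\begin{tabular}{llll}
region & leading term of $u-S$ & error here & earlier error\\ \hline
$\xi<-3/8$ or $\xi>3$ & none & $O(t^{-n})$, all $n$ & $O(t^{-1+\rho})$ \cite{YF}\\
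$-3/8<\xi<3$ & $t^{-1/2}$, oscillatory & $O(t^{-1})$ & $O(t^{-3/4})$ \cite{YF}\\
$|\xi+3/8|\le Ct^{-2/3}$ & $t^{-1/3}$, Painlev\'e II & $O(t^{-2/3})$ & $O(t^{-2/3+2\delta_1})$ \cite{WZF}\\
$|\xi-3|\le Ct^{-2/3}$ & $t^{-2/3}$, Painlev\'e II & $O(t^{-1+\sigma})$ & none\\
all $x\in\R$ & & $O(t^{-1/3})$ & none
\end{tabular}
\end{center}
We also prove that $u-S$ is approximated in $L^2(\R)$ by the explicit radiation term. In the layers that join the Painlev\'e zones to the oscillatory region we prove a bound but do not identify the leading term. One of these layers corresponds to the collisionless shock region of the KdV equation \cite{DVZ}.

Two points matter when comparing with \cite{YF,WZF}. First, the critical rays appear there as $-1/8$ and $1$. Evaluating their definition of the phase, with $k=z-1/z$, gives $k(\xi-3/(1+k^2))$, in agreement with the linearization of \eqref{nov}. Their explicit formula has $1$ in place of $3$, which amounts to a rescaling of time. Second, those papers use that $r$ vanishes at the threshold $k=0$. In fact $r(0)=-1$ occurs even for arbitrarily small data (Remark \ref{small}), and our proof allows this.

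The argument has two main ingredients. The sign of $m$ makes a cone invariant under the spectral problem, and this locates the spectrum. It is a counterpart, for a positive background, of the total positivity used for the cubic string in \cite{LS,HLS}. The same cone shows that a scalar eigenfunction has no non-real zeros. Its logarithm is therefore a Cauchy integral whose density has imaginary part at most $\pi/2$, for all $x$ and $t$. This gives a priori bounds that replace a global parametrix. Trace formulas with a bounded argument go back to Krein's spectral shift function; see \cite{GS}. The $\db$ extensions and the local models are taken from the works cited above.

Section \ref{s2} contains the direct scattering theory and the scalar RH problem. In Section \ref{s3} we take logarithms and derive trace formulas. Section \ref{s4} treats the solitons and the exterior of the cone. Section \ref{s5} estimates the contribution of the continuous spectrum, and Section \ref{s6} assembles the main theorem.

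\section{Direct scattering and basic RH problem}\label{s2}

We write $\jk=(1+|k|^2)^{1/2}$ and $\eta=\im k$. The exponent $n$ is arbitrarily large and $\sigma>0$ is arbitrarily small; both may change from line to line. The integer $J$ is large, depending on them. In asymptotic estimates, constants may depend on $u_0,n,\sigma$ and on the parameters of the region, but not on $(x,t)$. The \emph{Taylor extension} of a smooth function $\phi$ on $\R$ is $\tilde\phi(a+i\eta)=\sum_{j\le J}\phi^{(j)}(a)(i\eta)^j/j!$. It satisfies $|\db\tilde\phi|\le|\eta|^J|\phi^{(J+1)}(a)|$.

Since $u=\frac12e^{-|x|}*m$, the usual weighted energy estimates for the transport equation \eqref{cons} give a unique local solution with $m-1\in\mathcal S$ and $m>0$. It continues as long as $m$ is bounded. The conserved quantity
\[
\int\big[(mu-1)-3(m^{2/3}-1)\big]dx=\|u-1\|_{H^1}^2+\int\big[2(m-1)-3(m^{2/3}-1)\big]dx
\]
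has a nonnegative last term, so $u$ is bounded. As $|u_x|\le u$, equation \eqref{cons} lets $m$ grow at most exponentially. Hence the solution exists for all $t\in\R$.

\subsection{Spectral analysis}

The Lax pair of \cite{HW} can be written as
\begin{gather}
\psi_{1,x}=m\psi_2,\qquad \psi_{2,x}=\psi_3-\psi_2,\qquad \psi_{3,x}=\psi_3+\zeta m\psi_1,\label{lax1}\\
\zeta(\partial_t+u^2\partial_x)\psi_1=u\psi_{2,x}-u_x\psi_2-\psi_1 .\label{lax2}
\end{gather}
Put $q=m^{1/3}$ and $y=x-t-\int_x^\infty(q^2-1)\,dx'$. Then $y_x=q^2$, and $\partial_t+u^2\partial_x$ is the time derivative at fixed $y$. With primes on functions of $y$ denoting $\partial_y$, the system \eqref{lax1} becomes, for $\psi=\psi_1$,
\begin{equation}\label{L}
L\psi:=\psi'''+(V-1)\psi'=\zeta\psi,\qquad V=1-q^{-4}-q''/q\in\mathcal S .
\end{equation}
We also use the differentiated equation
\begin{equation}\label{D}
\varphi'''+((V-1)\varphi)'=\zeta\varphi .
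\end{equation}
If $\phi_1,\phi_2$ solve $L\phi=-\zeta\phi$, then $W(\phi_1,\phi_2)=\phi_1\phi_2'-\phi_1'\phi_2$ solves \eqref{D}.

Let
\[
P(\la)=\la^3-\la,\qquad p(k)=\sqrt{(4+k^2)/12},\qquad \la_\pm(k)=\pm p(k)+ik/2 .
\]
The curves $\Sigma_\pm=\la_\pm(\R)$, oriented upward, form a hyperbola $\Sigma$ with vertices $\pm1/\sqrt3$. It divides the plane, from left to right, into domains $D_-,D_0,D_+$. For $\la\notin\Sigma$ in one of these domains, the roots of $P=P(\la)$ are ordered by real part as the domains are. The root in $D_+$ is strictly rightmost and the root in $D_-$ is strictly leftmost. For $\la=\la_\pm(k)\in\Sigma$ the other roots are $\bar\la=\la_\pm(-k)$ and $\mp2p$. When the roots $\la_j$ of $P=\zeta$ are distinct, Levinson's theorem gives bases of solutions of \eqref{L} and \eqref{D} asymptotic to $e^{\la_jy}$, with derivatives, at either end of the line.

For $\la\in\overline{D_+}$ and $\zeta=P(\la)$ put $K(s)=\sum_je^{\la_js}/P'(\la_j)$, which is entire in $\zeta$. Define the Jost solution $g(y,\la)\sim e^{\la y}$, $y\to-\infty$, by
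\[
g=e^{\la y}-\int_{-\infty}^yK(y-s)V(s)g'(s)\,ds .
\]
The function $\mathsf g=e^{-\la y}g'/\la$ solves
\begin{equation}\label{volt}
\mathsf g(y)=1-\int_0^\infty e^{-\la s}K'(s)\,(V\mathsf g)(y-s)\,ds .
\end{equation}
The kernel and each of its $\la$-derivatives are bounded by $|\la|^{-1}$ times a polynomial in $s$. By Volterra iteration, $\mathsf g$ is holomorphic in $D_+$ and smooth on $\overline{D_+}$. Each of its derivatives in $(y,\la)$ is polynomially bounded in $y$, uniformly in $\la$. Both $\mathsf g$ and $e^{-\la y}g$ are $1+O(\la^{-1})$.

As $y\to+\infty$ we have $e^{-\la y}g\to A(\la)$ for $\la\in D_+$, and $g=Ae^{\la y}+be^{\bar\la y}+o(e^{py})$ for $\la=\la_+(k)$, $k\ne0$. Here
\begin{equation}\label{Ab}
A=1-\frac{\la}{P'(\la)}\int V\mathsf g\,dy,\qquad b=-\frac{\la}{P'(\bar\la)}\int e^{iky}V\mathsf g\,dy .
\end{equation}
Thus $P'A$ is smooth on $\overline{D_+}$ and $A=1+O(\la^{-1})$. Integration by parts shows that $P'(\bar\la)b$ is a Schwartz function of $k$.

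For $\la\in\overline{D_-}$ let $f(y,\la)\sim e^{\la y}$, $y\to+\infty$, be the corresponding solution. Up to a constant factor and the reflection $x\mapsto-x$, it is the solution $g(\cdot,-\la)$ of the reflected profile. For $\la\in D_+$ and $F=f'(\cdot,-\la)$, the expression $\{g,F\}=g''F-g'F'+gF''+(V-1)gF$ does not depend on $y$. Evaluating it at both ends gives
\begin{equation}\label{pair}
\{g,F\}=-\la P'(\la)A(\la),\qquad \lim_{y\to-\infty}e^{\la y}f(y,-\la)=A(\la).
\end{equation}
At $\zeta=0$ the solutions are explicit:
\begin{equation}\label{zero}
f(y,-1)=(u+u_x)e^{t-x},\qquad g(y,1)=A(1)(u-u_x)e^{x-t},\qquad A(1)>0 .
\end{equation}

\subsection{Scattering maps}

\begin{lemma}\label{cone}
Let $\la\in D_+$, $\zeta=P(\la)$, and let $(\psi_1,\psi_2,\psi_3)$ solve \eqref{lax1} with $\psi_1=g$.
\begin{itemize}
\item[(a)] If $\im\la>0$, no component vanishes. The ratios $\psi_2/\psi_1$, $\psi_3/\psi_2$, $\zeta\psi_1/\psi_3$ have positive arguments with sum $\arg\zeta\in(0,\pi)$.
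\item[(b)] If $\la\ge1$, all components are positive.
\end{itemize}
\end{lemma}
\begin{proof}
As $x\to-\infty$ the ratios tend to $\la$, $\la+1$, $\la-1$. In the upper half-plane, the sum of the arguments of these three numbers is less than $\pi$ exactly when $\la\in D_+$. So (a) holds near $-\infty$. Put $I_1=\im(\psi_2\bar\psi_1)$, $I_2=\im(\psi_3\bar\psi_2)$, $I_3=\im(\zeta\psi_1\bar\psi_3)$. Then
\[
(e^xI_1)_x=e^x\im(\psi_3\bar\psi_1),\quad I_{2,x}=m\im(\zeta\psi_1\bar\psi_2),\quad (e^{-x}I_3)_x=e^{-x}m\im(\zeta\psi_2\bar\psi_3).
\]
While all $I_j$ are positive, the three arguments lie in $(0,\pi)$, and by continuity their sum remains $\arg\zeta$. Each right-hand side is a positive multiple of the sine of a sum of two of them, so it is positive. Hence no $I_j$ reaches zero. For (b), the off-diagonal coefficients of \eqref{lax1} are nonnegative, so positivity propagates from $-\infty$.
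\end{proof}

\begin{proposition}\label{spec}
\begin{itemize}
\item[(a)] The function $A$ has finitely many zeros in $D_+$. They are simple and lie in $(1/\sqrt3,1)$. Moreover $1/A$ is bounded near $\Sigma_+$.
\item[(b)] The reflection coefficient $r(k)=b(k)/A(\la_+(k))$ belongs to $\mathcal S(\R)$, satisfies $r(-k)=\overline{r(k)}$, and
\begin{equation}\label{unit}
1-|r(k)|^2=\frac{A(2p(k))}{|A(\la_+(k))|^2}\ge\frac{ck^2}{1+k^2}.
\end{equation}
\item[(c)] Let $A(\alpha)=0$, and let $\beta\in(0,1/\sqrt3)$ and $-\gamma=-\alpha-\beta$ be the other roots of $P=P(\alpha)$. Then $g(y,\alpha)\sim\mathsf b\,e^{\beta y}$ as $y\to+\infty$, with $\mathsf b/A'(\alpha)>0$.
\end{itemize}
\end{proposition}
\begin{proof}
Suppose $A(\la)=0$ and $\im\la>0$. As $y\to+\infty$ the ratios of Lemma \ref{cone} then tend to $\la_j,\la_j+1,\la_j-1$, for a non-real root $\la_j\notin D_+$. By the lemma, $\im\la_j>0$ and the three arguments have sum less than $\pi$. This forces $\la_j\in D_+$, a contradiction. For $\la>1$ the other roots have negative real part while $g$ is positive and increasing, so $A(\la)>0$. Thus all zeros lie in $(1/\sqrt3,1)$.

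Let $\la=\la_+(k)$, $k\ne0$. Comparing solutions of \eqref{D} at $-\infty$ gives
\begin{equation}\label{Wgg}
W(g,\bar g)=-ik\,g'(y,2p)/(2p).
\end{equation}
Letting $y\to+\infty$ yields $|A|^2-|b|^2=A(2p)\ge c>0$. So $|P'A|\ge c|k|$ on $\Sigma_+$ near the vertex, and the smooth function $P'A$ has at most a simple zero there. Therefore $1/A$ is bounded near $\Sigma_+$ and the zeros of $A$ cannot accumulate. Since $|b|\le|A|$, the quotient $r$ is smooth also at $k=0$. This proves (b), and (a) apart from simplicity.

For (c) write $g=g(\cdot,\alpha)$, $f=f(\cdot,-\alpha)$, $G=g(\cdot,\gamma)$ and $\mathsf b=\lim_{y\to+\infty}e^{-\beta y}g$. We claim that
\begin{equation}\label{mid}
g'=\frac{\mathsf b\beta}{(\alpha+\gamma)A(\gamma)}\,W(f,G).
\end{equation}
The difference of the two sides solves \eqref{D} and is $o(e^{\beta y})$ at $+\infty$, so it is a multiple of $f'(\cdot,-\gamma)$. It is bounded at $-\infty$, whereas $f'(\cdot,-\gamma)$ is not, by \eqref{pair}. This proves \eqref{mid} and shows $\mathsf b\ne0$.

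By \eqref{pair}, $f=O(e^{-\beta y})$ at $-\infty$. With a dot for $\partial_\la$ we have $\{\dot g,F\}'=P'gF=-\{g,\dot F\}'$. At $\la=\alpha$, the first bracket vanishes at $-\infty$ and the second at $+\infty$. Differentiating \eqref{pair} therefore gives $\alpha A'(\alpha)=-\int gf'=\int g'f$. Insert \eqref{mid} and integrate by parts:
\[
\alpha A'(\alpha)=\frac{3\,\mathsf b\beta}{2(\alpha+\gamma)A(\gamma)}\int f^2G'\,dy .
\]
All boundary terms decay exponentially, and $G'>0$ by Lemma \ref{cone}(b). This proves (c) and simplicity.
\end{proof}

Label the zeros $\alpha_1<\dots<\alpha_N$, with partners $\beta_j$, and let $C_j=\mathsf b_j/A'(\alpha_j)>0$. Since $\alpha_j^2+\alpha_j\beta_j+\beta_j^2=1$,
\[
d_j:=\alpha_j-\beta_j\in(0,1),\qquad v_j:=\frac1{\alpha_j\beta_j}=\frac3{1-d_j^2}>3,
\]
and both sequences increase. By \eqref{lax2} and the normalization at $-\infty$, at fixed $y$ we have $g_t+g/\la=\zeta^{-1}(u\psi_{2,x}-u_x\psi_2-g)$. Letting $y\to+\infty$ shows that $A$ is conserved and that
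\[
b(t)=b(0)e^{t(1/\bar\la-1/\la)},\qquad \mathsf b_j(t)=\mathsf b_j(0)e^{t(1/\beta_j-1/\alpha_j)} .
\]
From now on $r$ and $C_j$ denote the values at $t=0$.

\begin{remark}\label{small}
By \eqref{Ab}, $r(0)=-1$ unless $\int V\mathsf g\,dy=0$ at the vertex. For $u_0=1+\epsilon w$ we have $V=\frac\epsilon3(4-\partial^2)(1-\partial^2)w+O(\epsilon^2)$. So, for small $\epsilon\ne0$, $r(0)=-1$ if $\int w\ne0$, and $r(k)\ne0$ at any given $k$ with $\int e^{ikx}w\,dx\ne0$.
\end{remark}

\subsection{Set up of the RH problem}

For $\la\in D_0$ let $\la_1\in D_-$ and $\la_3\in D_+$ be the other roots of $P=P(\la)$. Define $\mu=e^{-\la y}\varphi$, where $\varphi$ is the solution of \eqref{D} given by
\[
\varphi=\frac{f'(y,\la)}{\la}\ \text{ in }D_-,\qquad
\varphi=\frac{W(f(\cdot,-\la_3),g(\cdot,-\la_1))}{(\la_3-\la_1)A(-\la_1)}\ \text{ in }D_0,\qquad
\varphi=\frac{g'(y,\la)}{\la A(\la)}\ \text{ in }D_+ .
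\]
These are Beals--Coifman solutions \cite{BC}, normalized by $\mu\to1$ as $y\to+\infty$. Subscripts $L,R$ denote boundary values on $\Sigma$ from the left and right. With $\la=\la_+(k)$ put
\[
\xi=\frac yt,\quad \omega(k)=\frac{3k}{1+k^2},\quad \theta(k)=k\xi-\omega(k),\quad
\mathsf e_+=\frac{\bar\la}{\la},\quad \mathsf e_-=\frac{\la+2\bar\la}{2\la+\bar\la},\quad \rho_\pm=\mathsf e_\pm r .
\]
We drop the index $\pm$ when a statement holds on both branches.

\begin{proposition}\label{rhp}
The function $\mu(\la)=\mu(\la;y,t)$ has the following properties.
\begin{itemize}
\item[(a)] It is meromorphic off $\Sigma$ and bounded near $\Sigma$, with $\mu(\bar\la)=\overline{\mu(\la)}$ and $\mu(\infty)=1$. As $\la\to+\infty$, $\log\mu=\mathrm{const}/\la+O(\la^{-3})$.
\item[(b)] Neither $\mu$ nor its boundary values vanish outside $(-1,1)$.
\item[(c)] For $\la=\la_\pm(k)$, $k\ne0$, and $\varrho=\rho_\pm(k)e^{-it\theta(k)}$,
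\begin{equation}\label{jump}
\mu_R(\la)=\mu_L(\la)+\varrho\,\mu_L(\bar\la),\qquad (1-|r|^2)\mu_L(\la)=\mu_R(\la)-\varrho\,\mu_R(\bar\la).
\end{equation}
\item[(d)] Its only poles are at most simple, at $\alpha_j$ and $-\beta_j$. With $E_j=C_je^{-d_j(y-v_jt)}$,
\begin{equation}\label{resi}
\res_{\alpha_j}\mu=\frac{\beta_j}{\alpha_j}E_j\,\mu(\beta_j),\qquad \res_{-\beta_j}\mu=E_j\,\mu(-\alpha_j).
\end{equation}
\item[(e)] The solution of \eqref{nov} is recovered from
\begin{equation}\label{rec}
\mu(\pm1)=q\,e^{\pm(x-t-y)},\qquad \mu(0)=qu .
\end{equation}
\end{itemize}
\end{proposition}
\begin{proof}
(a) Only the expansion needs comment. For large positive $\la$, the kernel in \eqref{volt} is the constant $\la/P'(\la)=1/(3\la)+O(\la^{-3})$ plus two decaying exponentials. The sum of these exponentials has first absolute moment $O(\la^{-3})$. Its integral is $\sum_{\la_j\ne\la}\la_j/(P'(\la_j)(\la-\la_j))=O(\la^{-4})$. Hence $\mathsf g=\exp(-\frac1{3\la}\int_{-\infty}^yV)+O(\la^{-3})$ uniformly in $y$. Finally $\mu=\mathsf g/A$ and $A=\mathsf g|_{y=+\infty}$.

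(b) In $D_\pm$ this is Lemma \ref{cone} and its reflection. In $D_0$ take $0<\arg\zeta<\pi$ and write $W(f,g)=fg\,(g'/g-f'/f)$. By the lemma, $-f'/f$ has argument in $(0,\arg\zeta)$ and $g'/g$ has argument in $(\arg\zeta-\pi,0)$. Their sum is therefore nonzero. On $\Sigma$ minus the vertices, \eqref{Wgg} and its reflection show that $g'$ and $f'$ do not vanish. Then \eqref{jump} and $|r|<1$ give the same for the boundary values from $D_0$.

(c) By \eqref{Ab} and the definition of $\varphi$, the solution $\varphi_R(\la)-\varphi_L(\la)-\rho(k,t)\varphi_L(\bar\la)$ is $o(e^{y\re\la})$ at $+\infty$, where $\rho(k,t)=\rho(k)e^{it\omega(k)}$. On $\Sigma_-$ this forces it to vanish. On $\Sigma_+$ it is a multiple of $f'(\cdot,-2p)$ that is bounded at $-\infty$, so it vanishes again. This gives the first relation. The second follows from it and its conjugate.

(d) The first formula is \eqref{mid}. For the second, $W(f(\cdot,-\gamma),g(\cdot,\alpha))=\mathsf b(\beta+\gamma)\varphi(\cdot,-\alpha)$, by comparison at $+\infty$. At $\la=-\beta$ we have $\la_3-\la_1=\alpha+\gamma$ and $d(-\la_1)/d\la=(\beta+\gamma)/(\alpha+\gamma)$.

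(e) This follows from \eqref{zero}.
\end{proof}

\section{Normalization of the RH problem}\label{s3}

\subsection{Logarithmic factorization}

Let $\ell=\log(\mu_R/\mu_L)$ on $\Sigma$, with the principal branch. We also regard $\ell$ as a pair of functions $\ell_\pm(k)$. Since $\mu_L(\bar\la)=\overline{\mu_L(\la)}$, \eqref{jump} gives $|e^\ell-1|=|r|$. By \eqref{unit}, \emph{for all $y$ and $t$},
\begin{equation}\label{ell}
|\im\ell|\le\frac\pi2,\qquad |\ell|\le-\log(1-|r|)\le C\jk^{-n}\log(2+k^{-2}).
\end{equation}
Put
\[
\mathcal C\ell(\la)=\frac1{2\pi i}\int_\Sigma\frac{\ell(s)\,ds}{\la-s},\qquad \Pi(\la)=\prod_{j=1}^N(\la-\alpha_j)(\la+\beta_j),\qquad \Omega=\{|\eta|\le c\langle\re k\rangle\}.
\]
For small $c$ the maps $\la_\pm$ are bi-Lipschitz on $\Omega$, and their images stay away from the points $\pm\alpha_j,\pm\beta_j$. They send $\eta>0$ to the left of $\Sigma_\pm$.

\begin{proposition}\label{fact}
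There is a monic polynomial $Z$ of degree $2N$, depending on $(y,t)$ and with all zeros in $(-1,1)$, such that $\mu=(Z/\Pi)\,e^{\mathcal C\ell}$. For $k\in\Omega\setminus\R$, uniformly in $(y,t)$,
\begin{equation}\label{apriori}
|e^{\pm\mathcal C\ell(\la(k))}|\le C(1+\eta^{-2}),\qquad |e^{\mathcal C\ell(\la(-k))-\mathcal C\ell(\la(k))}|\le C(1+|k|^{-2}).
\end{equation}
\end{proposition}
\begin{proof}
The kernel $\la'(k')/(\la(k)-\la(k'))-1/(k-k')$ is holomorphic and bounded, and so is the kernel coming from the other branch. Since $\|\ell\|_{L^1}\le C$,
\begin{equation}\label{PQ}
\re\mathcal C\ell(\la(k))=-\tfrac12\operatorname{sgn}(\eta)\,\mathcal P+\tfrac12\mathcal Q+O(1).
\end{equation}
Here $\mathcal P$ is the Poisson integral of $\re\ell$ and $\mathcal Q$ is the conjugate Poisson integral of $\im\ell$, both taken at $\re k+i|\eta|$. By \eqref{ell},
\[
|\mathcal P|\le C+2\log^+\frac1{|k|},\qquad |\mathcal Q|\le C+\log^+\frac1{|\eta|}.
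\]
By symmetry, $\re\mathcal C\ell$ takes the same value at $\la(-k)$ and at $\la(\bar k)$. This proves \eqref{apriori}.

The function $Q=\mu e^{-\mathcal C\ell}$ has no jump and tends to $1$ at infinity. At the vertices it has isolated singularities, where $|Q(\la(k))|\le C\eta^{-2}$. By the sub-mean value inequality for $|Q|^{1/4}$, these are at worst poles. A pole would make $|Q(\la(i\eta))Q(\la(-i\eta))|\ge c\eta^{-2}$. But \eqref{PQ} bounds this product by $Ce^{|\mathcal Q|}\le C/|\eta|$. So the singularities are removable and $Q=Z/\Pi$. Proposition \ref{rhp}(b) locates the zeros of $Z$.
\end{proof}

In particular, the residues of $\mu$ and its values at $0,\pm1,\beta_j,-\alpha_j$ are bounded uniformly in $(y,t)$.

\subsection{Stationary phase points and conjugation}

We have
\begin{equation}\label{tp}
\theta'=\tfrac38(\varsigma_0^2-\varsigma^2),\qquad \varsigma(k)=\frac{k^2-3}{k^2+1},\qquad \varsigma_0=\sqrt{1+\tfrac83\xi}.
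\end{equation}
So $\omega'(\R)=[-3/8,3]$, with the extreme values at $k=\pm\sqrt3$ and $k=0$. Let
\[
I(\xi)=\{k\in\R:\theta'(k)\le0\},\qquad K(\xi)=\{k\in\R:\theta'(k)=0,\ \theta''(k)>0\}.
\]
The set $K(\xi)$ has one point for $0\le\xi<3$ and two points for $-3/8<\xi<0$. For these $\xi$ the real stationary points are $\pm K(\xi)$.

Put $\nu=-\frac1{2\pi}\log(1-|r|^2)$. For a set $I=-I\subset\R$ let $\ell_I=-2\pi\nu\,\mathbf 1_I$ on both branches, and define
\begin{gather}
B_j(\la)=\frac{(\la-\beta_j)(\la+\alpha_j)}{(\la-\alpha_j)(\la+\beta_j)},\qquad \Delta(k)=\frac{T(\la_+(-k))}{T(\la_+(k))},\notag\\
T(\la)=e^{\mathcal C\ell_I(\la)}\prod_{j=1}^NB_j(\la)=\exp\Big(2i\la\int_I\frac{\nu(k)\la_+'(k)\,dk}{\la^2-\la_+(k)^2}\Big)\prod_{j=1}^NB_j(\la).\label{T}
\end{gather}
Then $T(\la)T(-\la)=1$, so using $\la_-$ instead of $\la_+$ gives the same $\Delta$. Fix $\delta_0>0$ with $3+\delta_0<v_j$ for all $j$.

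\begin{proposition}\label{trace}
Let $-1\le\xi\le3+\delta_0$ and let $t$ be large. Away from the points $\pm\alpha_j,\pm\beta_j$ we have $\mu=Te^{\mathcal C(\ell-\ell_I)}(1+O(e^{-ct}))$, where the last factor is a rational function. Up to errors $O(e^{-ct})$,
\begin{gather}
\log u=\frac1{2\pi i}\int_\Sigma F_u\,(\ell-\ell_I)\,ds,\qquad \log m=\frac1{2\pi i}\int_\Sigma F_m\,(\ell-\ell_I)\,ds,\label{tr}\\
x-t-y=\log T(1)+\frac1{2\pi i}\int_\Sigma\frac{\ell-\ell_I}{1-s^2}\,ds,\label{trx}
\end{gather}
where
\[
F_u(s)=\frac1{s^3-s}+\frac92s,\qquad F_m(s)=\frac{3s}{1-s^2}-\frac92s .
\]
Both kernels are odd and vanish at the vertices, with derivative $9/2$ there.
\end{proposition}
\begin{proof}
Here $E_j\ge e^{ct}$, so \eqref{resi} gives $Z(\beta_j),Z(-\alpha_j)=O(e^{-ct})$. The coefficients of $Z(\la)-\Pi(-\la)$ are therefore $O(e^{-ct})$, which is the first claim. The function $\log T$ is odd, so Proposition \ref{rhp}(a) gives $\int_\Sigma s(\ell-\ell_I)\,ds=O(e^{-ct})$. Now use \eqref{rec} and add multiples of this identity.
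\end{proof}

By \eqref{ell} and \eqref{trx}, $x-t-y$ is bounded in this range.

\section{Contribution from the discrete spectrum}\label{s4}

For $0<d<1$, $v=3/(1-d^2)$ and $w=e^{-d\mathsf y}$, $\mathsf y\in\R$, put
\[
\tau_\pm=1+\frac{4(1\pm d)}{2\mp d}\,w+\frac{(1\pm d)(2\pm d)}{(1\mp d)(2\mp d)}\,w^2 .
\]
Define the profile $U_d$ parametrically by
\begin{equation}\label{sol}
U_d(\mathsf x)=\frac{1+2(v-2)w+w^2}{\sqrt{\tau_+\tau_-}},\qquad \mathsf x=\mathsf y+\frac12\log\frac{\tau_+}{\tau_-}.
\end{equation}
One checks that $d\mathsf x/d\mathsf y=(1+w)^4/(\tau_+\tau_-)$, so $\mathsf y\mapsto\mathsf x$ is bi-Lipschitz. The function $U_d(x-(1+v)t)$ is the smooth solitary wave of \cite{Mat}, and its momentum is $U_d-U_d''=(d\mathsf x/d\mathsf y)^{-3/2}$. For $d=d_j$ these two facts also follow by passing to the limit in the proof below. Set
\begin{gather}
y_j=\frac1{d_j}\log\Big(\frac{(\alpha_j+\beta_j)C_j}{2\alpha_jd_j}\prod_{i>j}\frac{B_i(\beta_j)}{B_i(\alpha_j)}\Big),\qquad x_j=y_j+\sum_{i>j}\log B_i(1),\notag\\
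S(x,t)=1+\sum_{j=1}^N\big(U_{d_j}(x-(1+v_j)t-x_j)-1\big).\label{S}
\end{gather}
The logarithms are real because $\beta_i<\beta_j<\alpha_j<\alpha_i$ for $i>j$.

\begin{proposition}\label{outer}
Let $\delta>0$ and $t\ge1$. If $x\ge(4+\delta)t$ or $x\le(5/8-\delta)t$, then
\[
|u-S|+|m-(S-S_{xx})|\le C(|x|+t)^{-n}.
\]
\end{proposition}
\begin{proof}
Put $t_*=|y|+|t|$. Suppose that either $t>0$ and $y\ge(3+\delta/2)t$, or $t<0$ and $y\ge(3/8+\delta/2)|t|$. Then $y-t\omega'\ge ct_*$ on $\R$, so $|e^{-it\theta}|\le e^{-ct_*|\eta|}$ in a strip $-\eta_0\le\eta\le0$.

By Cauchy's formula, $\mu$ is the sum of $1$, its polar parts and $\mathcal C(\mu_R-\mu_L)$. At a fixed point off $\Sigma$, the last term consists of two integrals
\[
\int\phi(k)e^{-it\theta(k)}\mu(\la(-k))\,dk,\qquad \phi\in\mathcal S,
\]
with boundary values taken from $\eta<0$. Apply Stokes' formula in the strip to the Taylor extension of $\phi$. By \eqref{apriori} the integrals are $O(\int_0^{\eta_0}s^{J-2}e^{-ct_*s}ds+e^{-ct_*})=O(t_*^{-n})$. Thus
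\[
\mu=\tilde Z/\Pi+O(t_*^{-n})\quad\text{at the points }0,\pm1,\beta_j,-\alpha_j,
\]
where $\tilde Z$ is monic with bounded coefficients and $\tilde Z/\Pi$ has the same residues as $\mu$.

For small $c$, at most one index $j$ satisfies $|y-v_jt|\le ct_*$. For every other index $i$, $E_i$ is exponentially small or exponentially large. By \eqref{resi}, $\tilde Z=O(t_*^{-n})$ at $\alpha_i,-\beta_i$ in the first case, and at $\beta_i,-\alpha_i$ in the second. If there is no such $j$, polynomial division shows that $\tilde Z/\Pi$ is a product of factors $B_i$ up to $O(t_*^{-n})$. Then \eqref{rec} gives $u,m=1+O(t_*^{-n})$ and $x-t-y=O(1)$.

If $j$ exists, drop it from the notation. Division now gives
\[
\frac{\tilde Z}{\Pi}=\mathsf m(\la)\prod_{i>j}B_i(\la)+O(t_*^{-n}),\qquad \mathsf m(\la)=1+\frac{R_1}{\la-\alpha}+\frac{R_2}{\la+\beta}.
\]
Put $w=e^{-d(y-vt-y_j)}$ and $\mathsf w=2\alpha w/(\alpha+\beta)$. Up to errors $O((1+w)t_*^{-n})$, the conditions \eqref{resi} read
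\[
\Big(1+\frac\beta\alpha\mathsf w\Big)R_1-\frac{d\,\mathsf w}{2\alpha}R_2=\frac{\beta d}\alpha\,\mathsf w,\qquad \frac{d\,\mathsf w}{2\alpha}R_1+(1+\mathsf w)R_2=d\,\mathsf w .
\]
The determinant is $(1+w)^2$. Hence, up to $O(t_*^{-n})$,
\[
R_1=\frac{2dw(\beta+\alpha w)}{(\alpha+\beta)(1+w)^2},\qquad R_2=\frac{2dw(\alpha+\beta w)}{(\alpha+\beta)(1+w)^2},
\]
and therefore
\[
\mathsf m(\pm1)=\frac{\tau_\pm}{(1+w)^2},\qquad \mathsf m(0)=\frac{1+2(v-2)w+w^2}{(1+w)^2}.
\]
Since $B_i(0)=B_i(1)B_i(-1)=1$, formula \eqref{rec} becomes \eqref{sol} with $\mathsf y=y-v_jt-y_j$ and $\mathsf x=x-(1+v_j)t-x_j$, up to $O(t_*^{-n})$. The other terms of \eqref{S} are exponentially small.

In all cases $x-t-y$ is bounded, and $y\mapsto x$ is increasing. So the case $t>0$ covers $x\ge(4+\delta)t$. The case $t<0$, applied to the solution $u(-x,-t)$, covers $x\le(5/8-\delta)t$.
\end{proof}

\section{Contribution from the jump contours}\label{s5}

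Throughout this section $-1\le\xi\le3+\delta_0$ and $t$ is large.

\subsection{A uniform non-stationary phase estimate}

Let $h(k)$ be $c_0$ times the distance from $k$ to the set consisting of $0$ and the complex zeros of $\theta'$. The rational function $\theta'$ has at most four zeros and has poles only at $\pm i$. So, for small $c_0$ and real $k_1$, the disc $|k-k_1|\le h(k_1)$ lies in $\Omega$, and $|\theta'(k)/\theta'(k_1)-1|\le1/2$ on it. Put
\[
X(k)=t|\theta'(k)|h(k),\qquad [\phi](k)=\max_{j\le J+1}\ \sup_{|k'-k|\le2h(k)}h(k)^j|\phi^{(j)}(k')| .
\]

\begin{proposition}\label{weak}
For $I=I(\xi)$ and smooth $\phi$,
\begin{equation}\label{master}
\Big|\int_\R\phi\,(\ell-\ell_I)\,dk\Big|\le C\int_\R[\phi](k)\,\frac{1+|k|^{-\sigma}}{\jk^n(1+X(k))^n}\,dk .
\end{equation}
\end{proposition}
\begin{proof}
By a Whitney partition of unity we may assume that $\phi$ is supported in $|k-k_1|\le h/2$, where $h=h(k_1)$, and that $|\phi^{(j)}|\le h^{-j}$ for $j\le J+1$. Write $X=X(k_1)$ and $\Lambda=2+k_1^{-2}$. We show that
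\begin{equation}\label{loc}
\Big|\int\phi\,(\ell-\ell_I)\,dk\Big|\le Ch\langle k_1\rangle^{-n}\min(\log\Lambda,\ \Lambda^3X^{-J}).
\end{equation}
A weighted geometric mean of the two bounds, with $J$ large, then gives \eqref{master}. The first bound is \eqref{ell}. It implies the second unless $\Lambda^2X^{-J}$ is small, which we now assume.

By \eqref{jump}, $\ell-\ell_I=\mp\log(1-\mathsf z)$ when $\pm\theta'>0$, where
\[
\mathsf z=\mathsf a(k)\,e^{-it\theta}\,\frac{\mu(\la(-k))}{\mu(\la(k))}.
\]
If $\theta'>0$, then $\mathsf a=\rho$ and the boundary values are taken from below. If $\theta'<0$, then $\mathsf a=-\rho/(1-|r|^2)$ and they are taken from above. In both cases $|(1-\mathsf z)^{-1}-1|=|r|<1$, and hence
\[
\re\mathsf z<\tfrac12\quad\text{on the real axis.}
\]
Rescale the relevant half of the disc to the upper unit half-disc, with coordinate $a+is$, and replace $\mathsf a$ by its Taylor extension. By \eqref{unit}, \eqref{apriori} and Proposition \ref{trace}, with $\mathsf K=C\Lambda^2\langle k_1\rangle^{-n}$,
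\[
|\mathsf z|\le\mathsf Ke^{-Xs/2},\qquad |\db\mathsf z|\le\mathsf Ks^Je^{-Xs/2}\le C\mathsf KX^{-J}.
\]

Consider the rectangle $|a|\le3/4$, $0\le s\le X^{-1/2}$. The Cauchy transform $\mathsf z_0$ of $\db\mathsf z$ over this rectangle satisfies $|\mathsf z_0|\le1/16$, and $\re(\mathsf z-\mathsf z_0)$ is harmonic. This function is at most $9/16$ on the top and bottom, and at most $\mathsf K+1/16$ on the sides. By the maximum principle it is at most
\[
\frac9{16}+2\mathsf K\,\frac{\cosh(a\sqrt X)\cos(s\sqrt X)}{\cosh(3\sqrt X/4)}.
\]
Hence $\re\mathsf z\le3/4$ for $|a|\le1/2$. On this smaller rectangle $\log(1-\mathsf z)$ is well defined, with $|\log(1-\mathsf z)|\le4|\mathsf z|$ and $|\db\log(1-\mathsf z)|\le4|\db\mathsf z|$. Stokes' formula for $\tilde\phi\log(1-\mathsf z)$ gives the bound $Ch\mathsf KX^{-J}$, which proves \eqref{loc}.
\end{proof}

\begin{corollary*}
\end{corollary*}
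\vspace{-2\baselineskip}
\begin{proposition}\label{unif}
For $0<\sigma<1/4$ we have $|u-1|+|m-1|\le C\mathcal E(\xi,t)$, where
\begin{equation}\label{E}
\mathcal E(\xi,t)=t^{-1/2}\,\frac{(t^{-2/3}+|\xi-3|)^{1/4-\sigma}}{(t^{-2/3}+|\xi+3/8|)^{1/4}}\le Ct^{-1/3}.
\end{equation}
\end{proposition}
\begin{proof}
The kernels in \eqref{tr} vanish at $k=0$. By \eqref{master} it suffices to bound $\int|k|^{1-\sigma}\jk^{-n}(1+X)^{-n}dk$. Let $\mathfrak d=\min_\pm|\varsigma\pm\varsigma_0|$. From \eqref{tp} and $\varsigma'=8k/(1+k^2)^2$ we get
\[
|\theta'|\ge c\,\mathfrak d(\mathfrak d+|\varsigma_0|),\qquad h\ge c\min(|k|,\ \mathfrak d\jk^4/|k|).
\]
For $|k|\ge1$ this gives $X\ge ct\,\mathfrak d^2(\mathfrak d+|\varsigma_0|)$. Integrating in the variable $\varsigma$, we obtain the bound $C\min(t^{-1/3},(t|\varsigma_0|)^{-1/2})$. If $\xi\ge2$, then $\mathfrak d\ge c$ on $|k|\ge1$ and the bound is $O(t^{-n})$.

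For $|k|\le1$ we have $|\theta'|\ge c\,\mathfrak d$. Where $\mathfrak d\ge k^2/2$ we have $X\ge ct|k|^3$, which contributes $O(t^{-(2-\sigma)/3})$. Where $\mathfrak d<k^2/2$, the identity $\varsigma+3=4k^2/(1+k^2)$ gives $k^2\asymp3-\xi$, and $X\ge ct\,\mathfrak d^2/|k|$. Since $|k|\,dk\asymp d\varsigma$, this part contributes $O(t^{-1/2}|3-\xi|^{1/4-\sigma/2})$.
\end{proof}

\subsection{Local solvable RH problems near phase points}

Write $\mathsf U(a)=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ and $\mathsf L(a)=\left(\begin{smallmatrix}1&0\\a&1\end{smallmatrix}\right)$. We use two classical model problems for a matrix $M(z)$ that is holomorphic off $\R$ and satisfies $M_+=M_-\mathcal V^0$. They are usually stated with the triangular factors moved onto rays; moving them back gives the form below. In both cases $M$ exists, $\det M=1$, $M-I=O(|a|)$, and for $|z|\ge1$
\begin{equation}\label{Mexp}
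M=I+\frac{M_1}z+\frac{M_2}{z^2}+|a|\,O\big(|z|^{-3}+e^{-c|z||\im z|}\big),\qquad M_1,M_2=O(|a|),
\end{equation}
locally uniformly in the parameters.

\emph{Parabolic cylinder model} \cite{DZ,BJM,Len}. Here $|a|<1$, $\nu=-\frac1{2\pi}\log(1-|a|^2)$ and $e(z)=z^{-2i\nu}e^{iz^2/2}$. The jump is
\[
\mathsf U(-\bar a/e)\,\mathsf L(ae)\quad(z>0),\qquad \mathsf L\Big(\frac{ae_-}{1-|a|^2}\Big)\mathsf U\Big(\frac{-\bar a}{(1-|a|^2)e_+}\Big)\quad(z<0).
\]
The diagonal of $M_1$ vanishes, and $(M_1)_{12}=-i\sqrt\nu\,e^{i(\pi/4+\arg\Gamma(i\nu)-\arg a)}$.

\emph{Painlev\'e II model} \cite{HM,DZ2,FIKN}. For $a\in[-1,1]$ let $Y_a$ be the solution of
\[
Y''=sY+2Y^3,\qquad Y\sim a\,\mathrm{Ai}(s)\quad(s\to+\infty).
\]
It is real and has no poles on $\R$. For complex $|a|\le1$, $s\in\R$ and $e(z)=e^{i(8z^3/3+2sz)}$, the jump is $\mathsf U(-\bar a/e)\mathsf L(ae)$ on $\R$. Then $(M_1)_{21}=\overline{(M_1)_{12}}=\frac i2e^{i\arg a}Y_{|a|}(s)$. The diagonal of $M_1$ is imaginary and depends only on $s$ and $|a|$. For real $a$, the matrix $\Psi=Me^{-i(4z^3/3+sz)\sigma_3}$ satisfies $\Psi_s=(-iz\sigma_3+Y_a\sigma_1)\Psi$, and $M\to I$ as $s\to+\infty$.

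In the last case, the entries of $(1,1)\Psi$ solve $-\psi_{ss}+(Y_a'+Y_a^2)\psi=z^2\psi$. Expanding the associated Riccati equation in $1/z$ shows that
\begin{equation}\label{miura}
\text{the coefficient of $z^{-2}$ in }\log[(1,1)M]_2\text{ is }\tfrac14(Y_a'+Y_a^2).
\end{equation}

We consider three cases. Each has a center $k_0$, a scale $\ve$ and a set $I$.
\begin{itemize}
\item[(O)] $-3/8+\delta\le\xi\le3-\delta$. For $k_*\in K(\xi)$ take
\[
\ve=(t\theta''(k_*))^{-1/2},\qquad k_0=k_*+2\nu'(k_*)\ve^2\log\ve .
\]
The set $I$ is $I(\xi)$ with its end points $\pm k_*$ moved to $\pm k_0$. A point with $|k_*|>t^{1/10}$ contributes $O(t^{-n})$ by \eqref{ell}; we neither move it nor consider it further.
\item[(P$_-$)] $|\xi+3/8|\le Ct^{-2/3}$. Take $k_0=\sqrt3$, $\ve=2(32/(9t))^{1/3}$, $s=-\ve t(\xi+3/8)/2$ and $I=\R$.
\item[(P$_+$)] $|\xi-3|\le Ct^{-2/3}$. Take $k_0=0$, $\ve=2(9t)^{-1/3}$, $s=\ve t(\xi-3)/2$ and $I=\emptyset$.
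\end{itemize}
The shift of the center in (O) will remove a factor $\log t$ from the error.

In each case $I$ differs from $I(\xi)$ only where $X=O(1)$, so \eqref{master} remains valid. Put $z=(k-k_0)/\ve$. Let $\mathbb D$ be a disc of small fixed radius centered at $k_0$. Let $\chi$ be a real cutoff equal to $1$ on $2\mathbb D\cap\R$ and supported in $3\mathbb D$. Write $\varkappa=\langle k_0\rangle^{-n}$.

On the support of $\chi$ we have $h\le C\ve(1+|z|)$ and $1+X\ge c(1+|z|)^2$. So if $\phi$ vanishes to order $j\le2$ at $k_0$, then \eqref{master} gives
\begin{equation}\label{mom}
\Big|\int\chi\phi\,(\ell-\ell_I)\,dk\Big|\le C\varkappa\,\ve^{j+1}\|\phi\|_{C^{J+1}},
\end{equation}
with an extra factor $\ve^{-\sigma}$ in case (P$_+$). Outside the discs about the phase points we have $X\ge ct|k|\jk^{-4}$. For $\phi$ with polynomially bounded derivatives, that part of the line therefore contributes
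\begin{equation}\label{far}
O(t^{-1+\sigma}),\qquad\text{and }O(t^{-2+\sigma})\text{ if }\phi(0)=0 .
\end{equation}
It remains to compute the moments
\[
\mathsf c_j^\pm=\frac1{2\pi i}\int\chi\,(k-k_0)^{j-1}(\ell_\pm-\ell_I)\,dk .
\]
Define a unimodular number $\Delta_0$ by
\begin{equation}\label{D0}
\Delta_0=\lim_{k\to k_0}(k-k_0)^{-2i\nu(k_0)}\Delta(k)\ \text{ in (O)},\qquad \Delta_0=\frac{\Delta(k_0+i0)}{|\Delta(k_0+i0)|}\ \text{ in (P$_-$)}.
\end{equation}

\begin{proposition}\label{local}
With all functions of $k$ evaluated at $k_0$, we have
\begin{align*}
\text{\rm(O)}\quad&\mathsf c_1^\pm=-i\ve\,\mathsf e_\pm\mathfrak b+O(\varkappa\ve^2),&&\mathfrak b=\sqrt\nu\,e^{i(\pi/4+\arg\Gamma(i\nu)+\arg(r\Delta_0)-t\theta+2\nu\log\ve)};\\
\text{\rm(P$_-$)}\quad&\mathsf c_1^\pm=-i\ve\,\mathsf e_\pm\mathfrak b+i\ve\mathsf d+O(\ve^2),&&\mathfrak b=\tfrac12Y_{|r|}(s)\,e^{i(\arg(r\Delta_0)-t\theta)};\\
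\text{\rm(P$_+$)}\quad&\mathsf c_2^\pm=\tfrac14\ve^2\big(Y_{r}'(s)+Y_{r}(s)^2\big)+O(\ve^{3-\sigma}).
\end{align*}
The number $\mathsf d$ is real and is the same for both branches.
\end{proposition}
\begin{proof}
\emph{Step 1: the local jump.} Fix a branch. Put $\mathsf N(k)=(\mu/T)(\la(k))$ and $\mathbf n(k)=(\mathsf N(-k),\mathsf N(k))$. By \eqref{PQ} applied to $\ell_I$, the functions $T^{\pm1}$ are bounded on $\la(\pm\mathbb D)$. So \eqref{apriori} gives $|\mathbf n|\le C\eta^{-2}$ on $\mathbb D$. Let subscripts $\pm$ now denote limits from $\pm\eta>0$. By \eqref{jump}, $\mathbf n_+=\mathbf n_-\mathcal V$, where
\[
\mathcal V=\mathsf U(-\varrho\Delta)\,\mathsf L(\bar\varrho/\Delta)\ \text{ off }I,\qquad
\mathcal V=\mathsf L\Big(\frac{\bar\varrho}{(1-|r|^2)\Delta_-}\Big)\mathsf U\Big(\frac{-\varrho\Delta_+}{1-|r|^2}\Big)\ \text{ on }I .
\]

In case (O), formula \eqref{T} gives
\[
\log\Delta=2i\big(\nu(k_0)+\nu'(k_0)\ve z\big)\log(\ve z)+\log\Delta_0+O(\ve|z|).
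\]
The choice of $k_0$ gives $t\theta'(k_0)=2\nu'(k_0)\log\ve+O(1)$. The terms $\ve z\log\ve$ therefore cancel in $it\theta-\log\Delta$, and
\begin{multline}\label{cmp}
it\theta-\log\Delta=it\theta(k_0)-\log\Delta_0-2i\nu(k_0)\log(\ve z)+\tfrac i2z^2\\
+O\big(\ve|z|(1+|\log|z||+|z|^2)\big).
\end{multline}
We take for $M$ the parabolic cylinder solution with $a=\overline{\varrho(k_0)}\,\Delta_0^{-1}\ve^{-2i\nu(k_0)}$.

In case (P$_-$), $\Delta_\pm=(1-|r|^2)^{\pm1}\Delta_+/|\Delta_+|$, and $\Delta_+/|\Delta_+|$ is smooth. Also $t\theta(k_0)-t\theta=\frac83z^3+2sz+O(\ve|z|^4)$. We take for $M$ the Painlev\'e solution with $a=-\varrho(k_0)\Delta_0$, conjugated by $\sigma_1$.

In case (P$_+$), $\Delta$ is holomorphic near $0$ with $\Delta(0)=1$, and $t\theta=\frac83z^3+2sz+O(\ve|z|^4)$. We take the Painlev\'e solution with $a=r(0)\in[-1,1]$.

\emph{Step 2: the $\db$-problem.} Write these factorizations as $\mathcal V=\mathcal V_-^{-1}\mathcal V_+$ and $\mathcal V^0=(\mathcal V^0_-)^{-1}\mathcal V^0_+$. Extend $\mathcal V_\pm$ into the two sectors of opening $\pi/8$ and vertex $k_0$ that adjoin the real axis in $\pm\eta>0$. The smooth amplitudes are replaced by their Taylor extensions. In these sectors the exponential factors are $O(e^{-c|z||\im z|})$.

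Let $\chi_1(\arg z)$ be a smooth cutoff supported in the sectors and equal to $1$ near the real axis. Put
\[
\mathcal R=I+\chi_1\,(\mathcal V_\pm^{-1}\mathcal V_\pm^0-I),\qquad E=\mathbf n\,\mathcal R\,M^{-1}.
\]
Then $E$ has no jump, is bounded for each fixed $(y,t)$, and satisfies $\db E=E\mathcal W$ with $\mathcal W=M\mathcal R^{-1}(\db\mathcal R)M^{-1}$.

Where $\chi_1$ is not constant, $|\db\chi_1|\le C/(\ve|z|)$. There, by \eqref{cmp} and its analogues, the true and model factors differ by $O(\varkappa\ve|z|(1+|\log|z||)e^{-c|z|^2})$. The Taylor extensions contribute $O(\varkappa|\eta|^Je^{-c\eta^2/\ve^2})=O(\varkappa\ve^J)$ to $\db\mathcal R$. Therefore
\begin{equation}\label{W}
\|\mathcal W\|_{L^1}\le C\varkappa\ve^2,\qquad \|(k-k_0)\mathcal W\|_{L^1}\le C\varkappa\ve^3,\qquad \|\mathcal W\|_{L^4}\le C\ve^{1/2}.
\end{equation}

Choose $\chi_2\in C_0^\infty(\mathbb D)$, equal to $1$ near $k_0$, with $\db\chi_2$ vanishing to sufficiently high order on the real axis. Then $E\,\db\chi_2=O(1)$. The Cauchy--Pompeiu formula gives $\|\chi_2E\|_\infty\le C+C\ve^{1/2}\|\chi_2E\|_\infty$. So $\chi_2E$ is bounded uniformly in $(y,t)$, and Stokes' formula yields
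\begin{equation}\label{stokes}
\iint(k-k_0)^{j-1}E\,\db\chi_2=O(\varkappa\ve^{j+1}),\qquad j=1,2 .
\end{equation}

\emph{Step 3: matching.} By Proposition \ref{trace}, on $\mathbb D$ we can write
\[
\mathsf N=e^{H+G},\qquad G(k)=\frac1{2\pi i}\int\frac{\chi\,(\ell-\ell_I)}{k-k'}\,dk',
\]
where $H$ is holomorphic in $\mathbb D$. Consider first (O) and (P$_-$). By \eqref{mom} and \eqref{far}, $H=O(\ve)$ and $\mathsf c_1=O(\varkappa\ve)$. On the support of $\db\chi_2$, \eqref{mom} with $j=1$ gives
\[
G=\frac{\mathsf c_1}{k-k_0}+O(\varkappa\ve^2|\eta|^{-J'})
\]
for some fixed $J'$; the cutoff $\chi_2$ is chosen after $J'$. We also know that $|e^G|\le C\eta^{-2}$, so $e^G=1+G+O(|G|^2\eta^{-2})$. On the same set $\mathcal R-I=O(\varkappa e^{-c|\eta|/\ve^2})$. Use \eqref{Mexp} and $\mathsf N(-k)=\overline{\mathsf N(\bar k)}$, and enlarge $J'$. We find
\[
E=\mathbf h(k)+\frac{(\bar{\mathsf c}_1,\mathsf c_1)-\ve(1,1)M_1}{k-k_0}+O(\varkappa\ve^2|\eta|^{-J'}),
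\]
with $\mathbf h$ holomorphic in $\mathbb D$. Now $\iint\mathbf h\,\db\chi_2=0$ and $\iint(k-k_0)^{-1}\db\chi_2=-\pi$. Hence \eqref{stokes} gives $\mathsf c_1=\ve[(1,1)M_1]_2+O(\varkappa\ve^2)$, which is the assertion in these two cases.

In case (P$_+$) we keep one more term. Here $H=O(\ve^{1-\sigma})$ and $\mathsf c_j=O(\ve^{j-\sigma})$. Modulo errors $O(\ve^{3-3\sigma}|\eta|^{-J'})$ on the support of $\db\chi_2$,
\[
\mathsf N=e^H\Big(1+\frac{\mathsf c_1}k+\frac{\mathsf c_2+\mathsf c_1^2/2}{k^2}\Big),\qquad E=\mathbf h+\frac{\mathbf e_1}k+\frac{\mathbf e_2}{k^2},
\]
where $\mathbf h=(1,1)+O(\ve^{1-\sigma})$ is holomorphic and $\mathbf e_1,\mathbf e_2$ are constant. By \eqref{stokes}, $\mathbf e_1=O(\ve^2)$ and $\mathbf e_2=O(\ve^{3-3\sigma})$. Compare the coefficients of $k^{-1}$ and $k^{-2}$ in $\mathbf n=EM$, which holds modulo the same errors. This gives
\[
\mathsf c_1=\ve[(1,1)M_1]_2+O(\ve^{2-2\sigma}),\qquad \mathsf c_2+\tfrac12\mathsf c_1^2=\ve^2[(1,1)M_2]_2+O(\ve^{3-3\sigma}).
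\]
The assertion follows from \eqref{miura}.
\end{proof}

\section{Long-time asymptotic behavior}\label{s6}

We now evaluate the trace formulas \eqref{tr}. In cases (O) and (P$_-$), the points $k_0$ and $-k_0$ give complex conjugate contributions. By \eqref{mom} and \eqref{far},
\[
\log u=\sum_{k_0}2\re\sum_\pm F_u(\la_\pm)\la_\pm'\,\mathsf c_1^\pm+\text{error}.
\]
The error is $O(t^{-1})$ in case (O), because $\varkappa\ve^2\le C/t$. It is $O(t^{-2/3})$ in case (P$_-$).

For real $k$ and $\la=\la_+(k)$ we have
\[
\la_-=-\bar\la,\qquad \mathsf e_-\la_-'=\la_+'=\frac{i(\la+2\bar\la)}{6p},\qquad P(\la)=P(\bar\la)=-\tfrac23p(1+k^2).
\]
It follows that
\begin{equation}\label{amp}
\sum_\pm F_u(\la_\pm)\la_\pm'\mathsf e_\pm=\frac i2\mathcal A(k),\qquad \mathcal A(k):=\frac{6ik(\la+2\bar\la)}{(1+k^2)(4+k^2)\la}.
\end{equation}
For $F_m$ the same sum is $\frac i2(1+k^2)\mathcal A(k)$. The term $i\ve\mathsf d$ drops out, since $\sum_\pm F(\la_\pm)\la_\pm'$ is real for both kernels. Therefore, with the same errors,
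\begin{equation}\label{lead}
u=1+\sum_{k_0}\ve\re(\mathcal A\mathfrak b).
\end{equation}
In case (P$_+$), both kernels satisfy $F(\la_\pm)\la_\pm'=-\frac98k+O(k^2)$. So $u-1$ and $m-1$ both equal $-\frac98(\mathsf c_2^++\mathsf c_2^-)+O(t^{-1+\sigma})$.

It remains to return to the variable $x$. In case (O), moving $k_0$ back to $k_*$ changes $t\theta$ by $O(\ve^2\log^2\ve)$. The other ingredients of \eqref{lead} change by $O(\ve^2\log^2\ve)$ or $O(t^{-1}\log t)$. After multiplication by $\ve\mathcal A\sqrt\nu$, these changes are absorbed in the error. By \eqref{trx}, \eqref{mom} and \eqref{far},
\[
y=x-t-\log T(1)+O(t^{-1/2})\ \text{ in (O)},\qquad y=x-t-\log T(1)+O(t^{-1/3})\ \text{ in (P$_\pm$)},
\]
where in (P$_+$) we use only that $x-t-y$ is bounded and allow an extra factor $t^\sigma$. The $y$-derivative of $t\theta(k_*)$ is $k_*$. So replacing $y/t$ by $x/t-1$ adds $k_*\log T(1)$ to the phase, and changes $s$ by $O(t^{-1/3})$. All further changes lie within the errors above. Powers of $k_*$ that arise as $\xi\uparrow0$ are absorbed by the decay of $r$.

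\emph{From here on $\xi=x/t-1$}, and $\theta,K(\xi),I(\xi)$ are formed with this value. Put
\[
\Theta(k)=\arg\big(\mathcal A(k)r(k)\Delta_0\big)+k\log T(1)-t\theta(k).
\]
For $-3/8<\xi<3$, define $T$ and $\Delta_0$ by \eqref{T} and \eqref{D0}, with $I=I(\xi)$ and $k_0=k$, and set
\begin{equation}\label{rad}
u_{\rm rad}=\sum_{k\in K(\xi)}|\mathcal A|\sqrt{\frac{\nu}{t\theta''}}\,\cos\Big(\Theta+\frac\pi4+\arg\Gamma(i\nu)-\nu\log(t\theta'')\Big).
\end{equation}
For all other $\xi$ put $u_{\rm rad}=0$. We can now state the main result.

\begin{theorem}\label{main}
Let $u$ solve \eqref{nov}, with any initial datum satisfying \eqref{data}. Let $r$ be its reflection coefficient, and let $S$ be the finite sum \eqref{S} of solitary waves, whose speeds $1+v_j>4$ are distinct. Fix $\delta,C_0,n>0$ and $0<\sigma<1/4$. The following hold as $t\to\infty$, uniformly in the regions indicated.
\begin{itemize}
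\item[\rm(i)] For all $x\in\R$, $|u-S|\le C\mathcal E(\xi,t)$, with $\mathcal E$ as in \eqref{E}. Moreover
\[
\|u(t)-S(t)\|_{W^{2,\infty}(\R)}\le Ct^{-1/3},\qquad \|u(t)-S(t)-u_{\rm rad}(t)\|_{L^2(\R)}\to0 .
\]
\item[\rm(ii)] For $\xi\ge3+\delta$ or $\xi\le-3/8-\delta$,
\[
u=S+O\big((|x|+t)^{-n}\big).
\]
\item[\rm(iii)] For $-3/8+\delta\le\xi\le3-\delta$,
\[
u=1+u_{\rm rad}+O(t^{-1}).
\]
\item[\rm(iv)] For $|x-5t/8|\le C_0t^{1/3}$, with $s=-(32/(9t))^{1/3}(x-5t/8)$, and with $T,\Delta_0$ formed with $I=\R$,
\[
u=1+\frac{9\sqrt6}{28}\Big(\frac{32}{9t}\Big)^{1/3}Y_{|r(\sqrt3)|}(s)\cos\Theta(\sqrt3)+O(t^{-2/3}).
\]
\item[\rm(v)] For $|x-4t|\le C_0t^{1/3}$, with $s=(x-4t)/(9t)^{1/3}$,
\[
u=1-\frac9{4(9t)^{2/3}}\big(Y_{r(0)}'(s)+Y_{r(0)}(s)^2\big)+O(t^{-1+\sigma}).
\]
\end{itemize}
The formulas {\rm(iii)--(v)} also hold for $m$, with the term belonging to a phase point $k$ multiplied by $1+k^2$.
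\end{theorem}
\begin{proof}
Part (ii) is Proposition \ref{outer}. Parts (iii)--(v) were derived above from Proposition \ref{local}; note that $|\mathcal A(\sqrt3)|=9\sqrt6/28$.

For (i), the regions of Propositions \ref{outer} and \ref{unif} cover the line. In the region of the latter, $x-t-y$ is bounded and $S-1$ is exponentially small. This gives the pointwise bound for both $u-S$ and $m-(S-S_{xx})$. The $W^{2,\infty}$ bound follows by applying $(1-\partial_x^2)^{-1}$.

Outside the $\delta$-neighborhoods of the rays $\xi=-3/8$ and $\xi=3$, the $L^2$ norm of $u-S-u_{\rm rad}$ is $O(t^{-1/2})$, by (ii) and (iii). Inside them, both $u-S$ and $u_{\rm rad}$ are bounded by $Ct^{-1/2}|\xi+3/8|^{-1/4}$, so their $L^2$ norms are $O(\delta^{1/4})$. Let $t\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{remark}
The rate $t^{-1/3}$ in (i) is optimal. If $r(\sqrt3)\ne0$, then (iv) gives $\|u-S\|_{L^\infty}\ge ct^{-1/3}$ for all large $t$. Such data exist by Remark \ref{small}.
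\end{remark}

\begin{remark}
The error in (iii) is also optimal. Take $\xi\in(0,3)$ with $K(\xi)=\{k\}$ and $r(k)\ne0$, and suppose the error were $o(t^{-1})$ uniformly near this ray. With $U=u-1$ and $\mathsf M=m-1$, the conservation law \eqref{cons} reads
\[
\tfrac23(\mathsf M_t+\mathsf M_x+3U_x)+(U^2+\tfrac43U\mathsf M)_x-\tfrac19(\partial_t+\partial_x)\mathsf M^2=O(t^{-3/2})
\]
in the sense of distributions, on bounded space-time windows centered on the ray. The function $u_{\rm rad}$ solves the linear part up to $O(t^{-3/2}\log t)$, so the linear terms would be $o(t^{-1})$. The quadratic terms equal $(1+\frac53(1+k^2))\,\partial_x(u_{\rm rad}^2)+o(t^{-1})$, which is not $o(t^{-1})$. This is a contradiction.
\end{remark}

\end{document}
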